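\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\sE}{\mathscr E}
\newcommand{\sS}{\mathsf S}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
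\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Mbar}{\overline M}
\newcommand{\st}{\C^{\rm st}}
\newcommand{\nar}{\cH_{\rm nar}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Quantum spectrum and Gamma structures for admissible pairs]{Quantum spectrum and Gamma structures for arbitrary admissible Landau--Ginzburg pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Zhang proposed a quantum spectrum conjecture and a Gamma conjecture at one point of the FJRW theory of $(W,\la J\ra)$, for $W$ of general type. In the Kiem--Li version of the theory, we prove extensions of both to every admissible pair $(W,G)$, whatever the type of $W$. They hold on a whole positive cone, whose coordinates are indexed by the nontrivial elements of $G$ of age less than one.

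At every complex point of this parameter space we show that the Stokes filtration is spanned by integer combinations of Gamma classes. At the Shen--Zhang point it is induced by Orlov's semiorthogonal decomposition, for every $G$. The results on eigenvalues and multiplicities, and the weak Gamma conjecture, also hold in the analytic theory of Fan, Jarvis and Ruan.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{FJRW theory of an admissible pair}

\subsubsection{The state space}
Let $W\in\C[x_1,\dots,x_N]$ be a nondegenerate quasi-homogeneous polynomial in the sense of \cite{FJR,KL}. Its weights are $q_j=w_j/d\le 1/2$, with $\gcd(w_1,\dots,w_N)=1$. It is of \emph{general type} if $\nu:=d-\sum w_j$ is positive. For $v\in\Q^N$ we write
\[
|v|=\sum_j v_j,\qquad [v]=(e^{2\pi\ii v_1},\dots,e^{2\pi\ii v_N}),\qquad \supp v=\{j\mid v_j\ne0\}.
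\]
The pair $(W,G)$ is \emph{admissible} if $G$ contains $J=[q]$ and lies in the group $G_W$ of diagonal symmetries of $W$.

Each $g\in G$ equals $[\theta(g)]$ for a unique $\theta(g)\in[0,1)^N$. Its \emph{age} is $|\theta(g)|$, and we put $\supp g=\supp\theta(g)$. For $K\subset\{1,\dots,N\}$ let
\[
G_K=\{g\in G\mid \supp g\subset K\},\qquad G_K^\circ=\{g\in G\mid\supp g=K\}.
\]
Let $\cH^K$ be the $G$-invariant middle cohomology of the subspace $\{x_j=0,\ j\in K\}$ relative to $\{\re W\gg0\}$. The state space is
\begin{equation}\label{blocks}
\cH=\bigoplus_{g\in G}\cH_g=\bigoplus_K\cH^K\otimes\C[G_K^\circ].
\end{equation}
The summand for $K=\{1,\dots,N\}$ is the narrow subspace $\nar=\C[G^\circ]$. It has a basis $\be_g$ with $\la\be_g,\be_h\ra=\delta_{gh,1}$ and $\deg\be_g=|\theta(g)|-|q|$. The unit is $\one=\be_J$. The grading operator $\Gr$ acts on $\cH_g$ by $\mu(g)=|\theta(g)|-\frac12\#\supp g$.

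\subsubsection{The quantum connection}
Unless stated otherwise, FJRW theory means the cohomological field theory on $\cH$ constructed by Kiem and Li \cite[Theorem 4.5]{KL}. On narrow insertions it agrees with the analytic theory of \cite{FJR}, by \cite{CLL}.

Let $\star_\bt$ be the quantum product and $\sE$ the Euler vector field. The $S$-operator is defined by
\[
\la S(\bt,z)\alpha,\beta\ra=\la\alpha,\beta\ra+\sum_{k\ge1}\frac1{k!}\Big\la\frac{\alpha}{-z-\psi},\beta,\bt,\dots,\bt\Big\ra_{0,k+2}.
\]
Put $\Phi(\alpha)=S(\bt,z)z^{-\Gr}\alpha$, with $z$ in the universal cover of $\C^*$. The axioms give the standard identities (see \cite[Section 3]{SZ})
\begin{equation}\label{standard}
\begin{gathered}
z\partial_\gamma S=-\gamma\star_\bt S,\qquad \la S(\bt,-z)\alpha,S(\bt,z)\beta\ra=\la\alpha,\beta\ra,\\
z^2\partial_z\Phi=(\sE\star_\bt-z\Gr)\Phi .
\end{gathered}
\end{equation}
Let $\lambda=|\lambda|e^{\ii\phi}\neq0$ be an eigenvalue of $\sE\star_\bt$ of maximal modulus. Following \cite{SZ}, a class $\alpha$ is a \emph{strong asymptotic class} for $\lambda$ if $e^{\lambda/z}\Phi(\alpha)$ grows at most polynomially as $z\to0$ along $\arg z=\phi$. A narrow class is a \emph{weak asymptotic class} if this holds for $e^{\lambda/z}\la\Phi(\alpha),\one\ra$.

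\subsubsection{Gamma classes}
The Hochschild homology of the category ${\rm MF}_G(W)$ of equivariant matrix factorizations is $\cH$ \cite{PV12}. The Gamma map $\hG$ of \cite{CIR}, normalized as in \cite{SZ}, acts on $\cH_g$ by $e^{-\pi\ii\mu(g)}\prod_j\Gamma(1-\theta_j(g))$.

Let $\st$ be the stabilized residue field and $\chi$ a character of $G$. By \cite[Proposition 4.3.4]{PV12}, in the conventions of \cite{SZ},
\[
\ch(\st\otimes\chi)=\sum_{g\in G^\circ}\chi(g)\det(1-g)\,\be_g .
\]
The reflection formula gives
\begin{equation}\label{Achi}
\cA_\chi:=\hG\ch(\st\otimes\chi)=\sum_{g\in G^\circ}\chi(g)\prod_{j=1}^N\frac{2\pi}{\Gamma(\theta_j(g))}\,\be_g .
\end{equation}
We write $\cA_\chi^K\in\C[G_K^\circ]$ for the same expression formed with the group $G_K$ acting on $\C^K$.

\subsubsection{The conjectures of Shen and Zhang}
Let $W$ be of general type and $G=\la J\ra$. Shen and Zhang \cite{SZ} single out one point $\tau\in\nar$ and the number $T=\nu(d^{-d}\prod w_j^{w_j})^{1/\nu}$. In analogy with \cite{GGI}, they conjecture the following.
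\begin{itemize}
\item The eigenvalues of $\sE\star_\tau$ of maximal modulus are the numbers $Te^{2\pi\ii\ell/\nu}$, and they are simple.
\item The class $\cA_\chi$ with $\chi(J)=e^{-2\pi\ii\ell/d}$ is a weak and a strong asymptotic class for $Te^{2\pi\ii\ell/\nu}$.
\end{itemize}
They treat the mirror simple singularities and the polynomials $\sum x_j^d$ with $d-N>1$. They also prove the weak statement for all Fermat polynomials of general type.

We remove the restrictions on $W$ and on $G$, and we replace the point $\tau$ by a cone.

\subsection{Quantum spectrum on the positive cone}

\subsubsection{The mirror map}
Let $\Lambda=\{v\in\Q^N\mid [v]\in G\}$. Let $\Lambda_+$ and $\Lambda_+^\circ$ be the sets of its points with nonnegative and with positive coordinates. The set of \emph{relevant indices}
\[
\Rel=\{b\in\Lambda_+\mid 0<|b|<1\}
\]
is in bijection with the nontrivial elements of $G$ of age less than one. For $n\in\Z_{\ge0}^\Rel$ put $|n|=\sum n_b$ and $v(n)=\sum n_bb$. For $t=(t_b)_{b\in\Rel}$ and $c\in\Lambda_+$ define the $\C[G]$-valued series
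\begin{equation}\label{Ic}
I_c(t,z)=\sum_n\frac{t^n}{n!\,z^{|n|}}\prod_{j=1}^N\prod_{k=1}^{\lfloor a_j\rfloor}\big((a_j-k)z\big)\,\be_{[a]},\qquad a=c+v(n).
\end{equation}
We will see that
\[
I_q=\one+\tau(t)z^{-1}+O(z^{-2})
\]
for a polynomial map $\tau:\C^\Rel\to\nar$.

If $W$ is of general type, then $q\in\Rel$. Let $t^J$ be the point with $t_q=1$ and all other coordinates zero. On the line through $t^J$, the series $zt_qI_q$ is the small $I$-function of \cite{SZ}. Hence $\tau(t^J)$ is their point $\tau$.

\subsubsection{The principal eigenvalue and the index}
The \emph{positive cone} is $\R_{\ge0}^\Rel\setminus\{0\}$. For $t$ in this cone put
\[
F_t(y)=\sum_{b\in\Rel}t_by^b-\sum_{j=1}^Ny_j,\qquad T(t)=\max_{y\in\R_{\ge0}^N}F_t(y).
\]
Consider the real numbers $\phi$ for which some character $\chi$ of $G$ satisfies
\begin{equation}\label{charcond}
\chi([b])=e^{\ii\phi(|b|-1)}\quad\text{whenever }t_b>0 .
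\end{equation}
They form a discrete subgroup of $\R$. It contains $2\pi$, as one sees from $\chi=\det$. So it equals $\frac{2\pi}{\nu(t)}\Z$ for a positive integer $\nu(t)$. Set
\[
\phi_\ell=2\pi\ell/\nu(t),\qquad\lambda_\ell=T(t)e^{\ii\phi_\ell},
\]
and let $X_\ell$ be the set of characters satisfying \eqref{charcond} with $\phi=\phi_\ell$.

Finally, let $G(t)$ be the subgroup generated by the $[b]$ with $t_b>0$. For a coset $C\in G/G(t)$ put $K(C)=\bigcup_{g\in C}\supp g$, and let
\[
m(t)=\sum_{C\in G/G(t)}\dim\cH^{K(C)} .
\]
The coset of $J$ shows that $m(t)\ge1$. If $G(t)$ fixes no nonzero vector, then $m(t)=[G:G(t)]$.

\begin{theorem}\label{thm-spectrum}
Let $(W,G)$ be any admissible pair and $t$ any point of the positive cone.
\begin{enumerate}
\item Every eigenvalue of $\sE\star_{\tau(t)}$ on $\cH$ has modulus at most $T(t)$.
\item The eigenvalues of modulus $T(t)$ are exactly $\lambda_0,\dots,\lambda_{\nu(t)-1}$.
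\item Each of them has algebraic multiplicity $m(t)$.
\item Each of them also has geometric multiplicity $m(t)$.
\end{enumerate}
\end{theorem}

At $t^J$ the maximum of $F_t$ occurs where $y_j=q_jy^q$. This gives $T(t^J)=T$. Moreover $\nu(t^J)=\nu$, $m(t^J)=|G|/d$, and $X_\ell=\{\chi\mid\chi(J)=e^{-2\pi\ii\ell/d}\}$. So the quantum spectrum conjecture of \cite{SZ} is the case $G=\la J\ra$, $t=t^J$.

\subsection{Asymptotic classes and $\Gamma$-structures}

\begin{theorem}\label{thm-gamma}
Let $(W,G)$ be any admissible pair, $t$ any point of the positive cone, and $\ell\in\Z$. We work at $\tau(t)$ and along $\arg z=\phi_\ell$.
\begin{enumerate}
\item For every $\chi\in X_\ell$, the Gamma class of $\st\otimes\chi$ is a strong and a weak asymptotic class for $\lambda_\ell$. In particular, the Gamma class of $\st$ is one for $T(t)$.
\item The space of strong asymptotic classes for $\lambda_\ell$ has dimension $m(t)$. It equals
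\[
\bigoplus_{K:\ G(t)\subset G_K}\cH^K\otimes{\rm span}\{\cA^K_\chi\mid\chi\in X_\ell\}.
\]
If $G(t)$ fixes no nonzero vector, the classes $\cA_\chi$ with $\chi\in X_\ell$ form a basis.
\end{enumerate}
\end{theorem}

\begin{example}
Let $W=x_1^5+\dots+x_5^5$, which is of Calabi--Yau type, and let $G=G_W$. The positive cone has dimension $125$. At every interior point we have $m(t)=\nu(t)=1$. So $T(t)$ is a simple eigenvalue, all other eigenvalues have smaller modulus, and the asymptotic class is the Gamma class of $\st$.
\end{example}

\subsection{Stokes phenomenon and Orlov's decomposition}
The next result covers all eigenvalues and all complex $t$. Fix $\phi\in\R$. Call $\kappa\in\R$ \emph{regular} if $\kappa\ne\re(e^{-\ii\phi}\lambda)$ for every eigenvalue $\lambda$ of $\sE\star_{\tau(t)}$. The \emph{Stokes filtration} consists of the spaces
\[
\cF_\kappa^\phi=\{\alpha\in\cH\mid \Phi(\alpha)=O(e^{-\kappa/|z|})\text{ as }z\to0\text{ along }\arg z=\phi\}
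\]
for regular $\kappa$.

\begin{theorem}\label{thm-stokes}
Let $(W,G)$ be any admissible pair and $t\in\C^\Rel$. Then $\cF^\phi_\kappa=\bigoplus_K\cH^K\otimes\cF^{\phi,K}_\kappa$, where $\cF^{\phi,K}_\kappa$ is spanned by integer combinations of the classes $\cA^K_\chi$. In particular, $\cF_\kappa^\phi\cap\nar$ is spanned by Gamma classes of matrix factorizations.
\end{theorem}

At the Shen--Zhang point the filtration lifts to the category. Let $W$ be of general type and $t=t^J$. Let $\cE_\ell\subset{\rm MF}_G(W)$ be generated by the objects $\st\otimes\chi$ with $\chi\in X_\ell$. For $\kappa>0$ put
\[
\cD^\phi_\kappa=\big\la\cE_\ell\ \big|\ |\phi_\ell-\phi|<\tfrac\pi2,\ T\cos(\phi_\ell-\phi)>\kappa\big\ra,\qquad
\cD^\phi_{-\kappa}=(\cD_\kappa^{\phi-\pi})^\perp .
\]

\begin{theorem}\label{thm-orlov}
Let $W$ be of general type, $G$ any admissible group, and $t=t^J$. For each $\phi$, the categories $\cD^\phi_\kappa$ form a decreasing chain of admissible subcategories. For every regular $\kappa\neq0$,
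\[
\cF^\phi_\kappa=\hG\big({\rm HH}_*(\cD^\phi_\kappa)\big).
\]
\end{theorem}

For generic $\phi$, the successive quotients of this chain are $\nu$ consecutive categories $\cE_\ell$ and the quotient of ${\rm MF}_G(W)$ by them. These are the components of Orlov's decomposition \cite{Orl,BFK}, the last one corresponding to the hypersurface $\{W=0\}$ modulo $G/\la J\ra$. In \cite[Section 6]{SZ} certain Stokes coefficients were matched with the Gram matrix, and the full Stokes data were obtained for $W=x^d$.

\subsection{The analytic theory}

\begin{theorem}\label{thm-analytic}
In the analytic theory of \cite{FJR}, the following hold for every admissible pair and every $t$ in the positive cone.
\begin{enumerate}
\item Parts (1)--(3) of Theorem~\ref{thm-spectrum} are true.
\item For $\chi\in X_\ell$, the class $\cA_\chi$ is a weak asymptotic class for $\lambda_\ell$.
\item If no nonzero broad class is $G_W$-invariant, then this class is also a strong asymptotic class. This applies to every $W=\sum x_j^{a_j}$.
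\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove the strong statement in the analytic theory without the hypothesis in (3). We also do not lift Theorem~\ref{thm-stokes} to the category for general $t$. The positive cone is empty when $G$ has no nontrivial element of age less than one, which never happens in general type.
\end{remark}

\subsection{Relation to earlier work}
All the results rest on a formula for $S(\tau(t),z)$ on the whole state space (Theorem~\ref{thm-mirror}). Mirror theorems for Fermat and chain polynomials appear in \cite{CIR,Aco,RR,Gue}. Light points and wall-crossing come from \cite{RR,Zho,CJR}, and the idea of making one light point heavy at a time is Zhou's. The description of the virtual class as an Euler class goes back to Witten and is used for narrow sectors in \cite{CLL}.

The series $I_c$ solve a better-behaved GKZ system \cite{BH}, and $F_t$ is, up to signs, the mirror potential of $[\C^N/G]$ \cite{CCIT}. The link between this orbifold and FJRW theory was developed in \cite{LPS,Sho}.

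The maximum of $F_t$ plays the role of the conifold point in \cite{GGI}. For toric Fano manifolds the conifold value need not be the spectral radius \cite{GHIKLS}, in contrast with Theorem~\ref{thm-spectrum}. Gamma conjecture I in families is studied in \cite{GHIKLS,HKLS}. Theorems~\ref{thm-stokes} and~\ref{thm-orlov} are instances of expectations formulated in \cite{KKP,Iri09,SaSh}. Related results for toric stacks and for flips are in \cite{Iri09,Iri20,ShSh}, and our use of oscillatory integrals follows Iritani's.

\subsection{Plan of the paper}
Section~\ref{sec-light} extends the virtual class to curves with light points. Section~\ref{sec-mirror} proves the mirror theorem. Theorems~\ref{thm-spectrum} and~\ref{thm-gamma} are proved in Sections~\ref{sec-spectrum} and~\ref{sec-gamma}. Section~\ref{sec-stokes} treats the Stokes filtration, and Section~\ref{sec-analytic} the analytic theory.

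\section{FJRW classes with light points}\label{sec-light}

In this section we write the Kiem--Li class in a form that makes sense in the presence of light points. We then compute it in two situations.

\subsection{Spin structures}
Let $\pi:C\to Y$ be a projective family of connected nodal curves of genus zero over a reduced projective scheme. It carries \emph{heavy} sections $p_1,\dots,p_r$ decorated by $g_i\in G$, and \emph{light} sections $u_l$ decorated by $b_l\in\Lambda_+$. All sections avoid the nodes, and two sections may meet only if both are light. Put $\omega_{\log}=\omega_{C/Y}(\sum p_i)$.

A \emph{spin structure} consists of line bundles $L_1,\dots,L_N$ on a balanced twisted curve over $C$, stacky only at nodes and heavy points, with compatible isomorphisms
\begin{equation}\label{spin}
\bigotimes_jL_j^{m_j}\cong\omega_{\log}^{m\cdot q}\Big(-\sum_l(m\cdot b_l)u_l\Big)
\end{equation}
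for the $G$-invariant Laurent monomials $x^m$. The isotropy groups must act faithfully on $\cV=\bigoplus L_j$, with monodromy $g_i$ at $p_i$. Without light points this is the usual notion.

In a suitable basis of $\Z^N$, a spin structure is a collection of roots of given line bundles. These form a proper Deligne--Mumford stack over $Y$ \cite{Chi}. It is nonempty exactly when
\[
(r-2)q-\sum\theta(g_i)-\sum b_l\in\Z^N .
\]
In that case it has one point over each point of $Y$, because the genus is zero. Adding rigidifications at the $p_i$ gives a finite cover $\widetilde Y$ with $H^*(Y)=H^*(\widetilde Y)^{G^r}$, where coefficients are complex. We work on $\widetilde Y$ and regard invariant classes as classes on $Y$. If no spin structure exists, the class below is zero.

A monomial $x^m$ of $W$ has $m\cdot q=1$ and $m\cdot b_l\ge0$. So $W$ defines a map $\cV\to\omega_{\log}$. Away from the light points it is fibrewise isomorphic to $W$. Hence $dW(s)\ne0$ for every nonzero section $s$ of $\cV$ on a fibre.

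\subsection{The virtual class as an Euler class}
Let $V=\prod_i\Fix(g_i)$, and let $\bw:V\to\C$ be the sum of the restrictions of $W$. To states $\gamma_i\in\cH_{g_i}$, Kiem and Li attach by the Thom--Sebastiani isomorphism a $G^r$-invariant Borel--Moore class on $\bw^{-1}(0)$. We view it as
\[
\xi\in H^{\dim_\C V}\big(V,V\setminus\bw^{-1}(0)\big).
\]
Inserting a narrow generator $\be_g$ does not change $(V,\bw,\xi)$. See \cite[Sections 2 and 4]{CKL} for a summary.

A \emph{model} consists of continuous linear maps $\beta:A^0\to A^1$ and $\ev:A^0\to V$ of complex vector bundles, with identifications of the kernel and cokernel of $\beta$ at each point with $H^0(\cV)$ and $H^1(\cV)$. Locally on the base there are \emph{standard} models
\[
\pi_*\cV(D)\to\pi_*(\cV(D)|_D).
\]
Here $D$ is a sufficiently ample divisor avoiding nodes and marked points, and $\ev$ is evaluation at the $p_i$.

An \emph{equivalence} $\rho:A'\to A$ of models is a chain map that respects the identifications and satisfies $\ev'=\ev\circ\rho+h\beta'$ for some linear map $h$. Its cone is fibrewise exact, hence contractible. So $\rho$ has a homotopy inverse, which is again an equivalence. Convex combinations of equivalences are equivalences, so local equivalences glue by a partition of unity. The standard models for $D$ and $D'$ are both equivalent to the one for $D+D'$.

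\begin{definition}
A \emph{presentation} is a model that is locally equivalent to the standard ones and has $\ev$ surjective. A \emph{cosection} is a continuous section $\alpha$ of $(A^1)^\vee$ on the total space of $A^0$ such that
\begin{enumerate}
\item[(a)] $\alpha(s)(\beta s)=\bw(\ev s)$ for all $s\in A^0$;
\item[(b)] if $\beta s=0$ and $\ev s=0$, then $\alpha(s)$ is given by $dW(s)\in H^0(\cV^\vee\otimes\omega)=H^1(\cV)^\vee$.
\end{enumerate}
We write $\alpha^\dagger$ for the section of $A^1$ dual to $\alpha$ under a Hermitian metric.
\end{definition}

\begin{lemma}\label{lem-cosection}
Presentations exist, and each has a cosection. If $\beta s+\alpha(s)^\dagger=0$ and $\re\bw(\ev s)\ge0$, then $s=0$.
\end{lemma}

\begin{proof}
Take a two-term locally free resolution of $R\pi_*\cV$. Locally, the evaluation morphism is represented by maps $A^0\to V$, unique up to terms $h\beta$. Glue them by a partition of unity. Adding the summand ${\rm id}:V\to V$, with $\ev={\rm id}$ on it, makes $\ev$ surjective.

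For a standard model, choose a linear map $\iota$ lifting elements of $A^1$ to meromorphic sections near $D$. Put
\[
\alpha(s)(\epsilon)=-{\rm Res}_D\int_0^1dW(s-\lambda\,\iota\beta s)(\iota\epsilon)\,d\lambda .
\]
The section $s-\iota\beta s$ is regular along $D$, so $\alpha(s)(\beta s)=-{\rm Res}_DW(s)$. This equals $\bw(\ev s)$ by the residue theorem. For $\beta s=0$ the formula is the residue form of Serre duality, whose sign we fix in this way. So (a) and (b) hold.

A cosection is transported along an equivalence $\rho:A'\to A$ by
\begin{equation}\label{transport}
\alpha'(s)(\epsilon)=\alpha(\rho s)(\rho\epsilon)+\int_0^1d\bw(\ev\rho s+\lambda h\beta's)(h\epsilon)\,d\lambda .
\end{equation}
Conditions (a) and (b) are convex, so local cosections glue.

Suppose that $\beta s+\alpha(s)^\dagger=0$. Then (a) gives $\bw(\ev s)=-\|\beta s\|^2$. Under our assumption this forces $\beta s=0$ and $\alpha(s)=0$. Apply (a) to $s+\lambda s'$, divide by $\lambda$, and let $\lambda\to0$. We obtain
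\[
d\bw(\ev s)\circ\ev=\alpha(s)\circ\beta=0 .
\]
Since $\ev$ is surjective and $\bw$ has an isolated critical point, $\ev s=0$. Now (b) gives $dW(s)=0$, so $s=0$.
\end{proof}

Let $\eu(A^1,\beta+\alpha^\dagger)$ be the Euler class on the total space of $A^0$, supported on the zeros of the section. By the lemma, its product with $\ev^*\xi$ is supported on the zero section. We define $\Omega_C(\gamma_1,\dots,\gamma_r)$ through the Thom isomorphism:
\begin{equation}\label{Omega}
\ev^*\xi\cup\eu(A^1,\beta+\alpha^\dagger)=(-1)^{\rk A^1-\rk A^0}\,\Omega_C(\gamma_1,\dots,\gamma_r)\cup{\rm Th}(A^0).
\end{equation}
Rescaling $\alpha$ by a nonzero constant does not change this class, so sign conventions for $\alpha$ are immaterial.

\begin{proposition}\label{prop-class}
The class $\Omega_C$ is independent of the choices, lies in $H^*(Y)$, and commutes with base change. For the universal curve over $\Mbar_{0,r}$ it is the Kiem--Li class.
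\end{proposition}

\begin{proof}
The class is invariant under homotopies of the data. By convexity, it is independent of the metric and the cosection. Adding a summand ${\rm id}:B\to B$ on which $\ev$ vanishes multiplies both sides of \eqref{Omega} by ${\rm Th}(B)$.

Two presentations are globally equivalent. After adding such a summand to the source, we can make the equivalence surjective, and its acyclic kernel then splits off. So we may assume that the two complexes are equal and that $\ev'-\ev=h\beta$. Add one more summand ${\rm id}:V\to V$. The piecewise linear path through
\[
(\ev,0),\quad(\ev,{\rm id}),\quad(\ev',{\rm id}),\quad(\ev',0)
\]
consists of presentations, and \eqref{transport} gives cosections along it. This proves independence. Compatibility with base change and $G^r$-invariance follow.

Kiem and Li use the algebraic presentation and cosection of \cite[Section 4.2]{PV16}. They apply their localized Gysin map to $\ev^*\xi$, a class on $Z=\{\bw\circ\ev=0\}$. They then multiply by the sign in \eqref{Omega}, push forward to $\Mbar_{0,r}$, and divide by the degree. It suffices to show that the Gysin map is the cap product with $\eu(A^1,\beta+\alpha^\dagger)$.

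In \cite[Theorem 3.2]{KL}, a class on $Z$ is written as the sum of a class on $\{\alpha=0\}$ and a class pushed forward from the normalized blowup of this locus. The first class is capped with $\eu(A^1,\beta)$, which is our Euler class there. On the blowup, $\alpha$ is a surjection $A^1\to\cO(-D)$, where $D$ is the exceptional divisor. The second class is capped with $-\eu(\ker\alpha,\beta)\cup[D]$. In the orthogonal splitting $A^1=\ker\alpha\oplus\cO(-D)$, the section $\beta$ lies in the first summand, and $\alpha^\dagger$ is the conjugate of the canonical section of $\cO(D)$. So this is again our Euler class. The projection formula finishes the proof.
\end{proof}

\subsection{Tails and chains}
The vanishing in the next lemma is a form of the Ramond vanishing of \cite{Pol}.

\begin{lemma}\label{lem-tail}
Suppose that $C=C'\cup C''$ is glued along a section $p$. Assume that $C''$ contains no $p_i$ and that $H^0(\cV|_{C''})=0$ on every fibre. Let $E=R^1\pi_*(\cV|_{C''})$. Regard $p$ as a heavy point of $C'$, with monodromy $g$. Then
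\[
\Omega_C(\gamma_1,\dots,\gamma_r)=
\begin{cases}\Omega_{C'}(\gamma_1,\dots,\gamma_r,\be_g)\,\eu(E^\vee),&g\in G^\circ,\\0,&g\notin G^\circ.\end{cases}
\]
\end{lemma}

\begin{proof}
The construction applies equally to $\cV'=\cV|_{C'}(-p)$, with evaluation at $p_1,\dots,p_r$ only. In (b) one composes with the surjection $H^1(\cV')\to H^1(\cV|_{C'})$. We compute the resulting class $\Omega'$ in two ways.

First take a presentation for $C$. The sequence $0\to\cV'\to\cV\to\cV|_{C''}\to0$ gives a surjection $A^1\to E$. Replacing $A^1$ by its kernel gives a presentation for $\cV'$, and $\alpha$ restricts to a cosection. Split $A^1$ orthogonally and scale the $E$-component of $\alpha^\dagger$ to zero. This gives $\Omega_C=\Omega'\,\eu(E^\vee)$.

Next take a presentation for $C'$, with evaluation $(\ev,\ev_p):A^0\to V\times\Fix(g)$. Then
\[
(\beta,\ev_p):A^0\to A^1\oplus\Fix(g)
\]
is a presentation for $\cV'$. On $\Fix(g)$ put $\sigma=\sum q_j\partial_jW\,dx_j$, so that $\sigma(x)(x)=W(x)$. Then $(\alpha,-\sigma\circ\ev_p)$ is a cosection. If $g$ is narrow, this shows that $\Omega'=\Omega_{C'}(\gamma_1,\dots,\gamma_r,\be_g)$.

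Suppose that $k=\dim\Fix(g)>0$. The zeros of $x\mapsto x-\sigma(x)^\dagger$ satisfy $W(x)=\|x\|^2$. So the Euler class of this map defines an element
\[
\eta\in H^{2k}(\Fix(g),\{\re W<0\}).
\]
The class $\Omega'$ is computed by $\ev^*\xi\cup\eu(A^1,\beta+\alpha^\dagger)\cup\ev_p^*\eta$. Indeed, by Lemma~\ref{lem-cosection} for $C'$, the three supports meet only in the zero section. But $W|_{\Fix(g)}$ has an isolated critical point, so the relative cohomology above is concentrated in degree $k$. Hence $\eta=0$.
\end{proof}

Let $\Mbar_{r|k}$ be Hassett's space \cite{Has} of genus zero curves with $r$ points of weight one and $k$ points of infinitesimal weight. For $r=2$ it parametrizes chains joining $p_1$ to $p_2$, and $\omega_{\log}$ is trivial.

\begin{lemma}\label{lem-chain}
On $\Mbar_{2|k}$, the class $\Omega(\gamma_1,\gamma_2)$ vanishes unless $g_1$ and $g_2$ have the same support $K$ and every $b_l$ is supported in $K$. In that case, if $g_1g_2[\sum b_l]=1$, then
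\[
\Omega(\gamma_1,\gamma_2)=\la\gamma_1,\gamma_2\ra_{\cH^K}\,\eu(E^\vee),\qquad E=\bigoplus_{j\in K}R^1\pi_*L_j .
\]
\end{lemma}

\begin{proof}
By \eqref{spin}, $L_j^{|G|}\cong\cO(-|G|\sum_lb_{l,j}u_l)\subset\cO$. So a section of $L_j$ on a fibre is either zero or nowhere zero. A nonzero section exists exactly when $j$ lies in
\[
K_0=\{j\mid\theta_j(g_1)=0\text{ and }b_{l,j}=0\text{ for all }l\}.
\]
Thus $\pi_*\cV$ and $E=R^1\pi_*\cV$ are vector bundles, and evaluation identifies $\pi_*\cV$ with a subspace $\Delta\subset V$. A generator of $\omega_{\log}$ has opposite residues at $p_1$ and $p_2$. So $\Delta$ is locally constant, and it is a $G^2$-translate of $\{(x,[q/2]x)\mid x\in\C^{K_0}\}$.

We use the presentation $V\to V/\Delta\oplus E$, with $\ev={\rm id}$ and with zero component in $E$. Condition (b) only concerns $s=0$. So we can take $\alpha$ to vanish on $E$ and to be locally constant along the base. Then $\Omega$ is the product of $\eu(E^\vee)$ and a cohomology class of a point, of degree $\dim V-2\#K_0$.

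The latter class vanishes unless $\Fix(g_1)=\Fix(g_2)=\C^{K_0}$, which is the stated condition. Under this condition it is a number depending only on $\gamma_1,\gamma_2\in\cH^K$, because $\xi$ is $G^2$-invariant. To find the number, take $k=1$ and $b_1=0$. A light point of type $0$ has the same standard models as a heavy point with monodromy $J$. So the number is $\la\gamma_1,\gamma_2,\one\ra_{0,3}=\la\gamma_1,\gamma_2\ra$.
\end{proof}

\section{A mirror theorem on the whole state space}\label{sec-mirror}

Sections~\ref{ss-module} and~\ref{ss-cap} use only the diagonal group $G$, and not $W$ or $J$. They therefore apply to $G_K$ acting on $\C^K$, with the variables $t_b$ for which $\supp b\subset K$. We mark the resulting objects with a superscript $K$. Throughout, $\deg z=1$, $\deg t_b=1-|b|>0$, and $\partial_b=\partial/\partial t_b$.

\subsection{The hypergeometric module}\label{ss-module}
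Let $\cM$ be the $\C[t,z]$-module with generators $y^c$, $c\in\Lambda_+$, and relations
\begin{equation}\label{relation}
y_jy^c=zc_jy^c+\sum_bt_bb_jy^{c+b}.
\end{equation}
Let $\cM^\circ$ be the submodule generated by the $y^c$ with $c\in\Lambda^\circ_+$.

\begin{lemma}\label{lem-module}
The assignment $y^c\mapsto I_c$ is well defined on $\cM$, and $z\partial_bI_c=I_{c+b}$. The elements $y^{\theta(g)}$, $g\in G$, form a basis of $\cM$. Those with $g\in G^\circ$ form a basis of $\cM^\circ$.
\end{lemma}

\begin{proof}
The formula for $z\partial_bI_c$ is immediate from \eqref{Ic}. Increasing $c_j$ by one multiplies the $n$-th term by $za_j=zc_j+z\sum n_bb_j$. This gives \eqref{relation}.

Since $|b|<1$, induction on $|c|$ shows that the $y^{\theta(g)}$ generate $\cM$. They are independent because $I_{\theta(g)}=\be_g+O(t)$.

The $n$-th term of \eqref{Ic} vanishes when some $a_j$ is a positive integer. So for $c\in\Lambda_+^\circ$, the series $I_c$ takes values in $\C[G^\circ]$. Write $I_c=\sum f_gI_{\theta(g)}$ and project to $\C[G\setminus G^\circ]$. The projections of the $I_{\theta(g)}$ with $g\notin G^\circ$ are independent, so $f_g=0$ for these $g$.
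\end{proof}

\subsection{Light points on a parametrized line}\label{ss-cap}
Write $\Mbar_{r|n}$ for the Hassett space with $n_b$ light points of type $b$. Define an operator on $\C[G^\circ]$ by
\[
\sS(t,z)\be_g=\be_g+\sum_{n\ne0:\ g[v(n)]\in G^\circ}\frac{t^n}{n!}\Big(\int_{\Mbar_{2|n}}\frac{\eu(E^\vee)}{-z-\psi_1}\Big)\be_{g[v(n)]} .
\]
Here $E=R^1\pi_*\cV$, and the monodromy at $p_1$ is $g$.

Let $Q_n$ parametrize the same light points on a parametrized $\bP^1$ with a heavy point $p=\infty$. When light points approach $p$, they move onto a chain attached at $\infty$, and $p$ lies at its far end. This is a smooth projective variety of dimension $|n|$.

Fix $c\in\Lambda_+^\circ$ such that $a=c+v(n)$ has $[a]\in G^\circ$. Put $u_0=0\in\bP^1$, and consider the roots
\begin{equation}\label{caproot}
\bigotimes_jL_j^{m_j}\cong\cO\Big(-(m\cdot c)u_0-\sum_l(m\cdot b_l)u_l\Big).
\end{equation}
They have monodromy $[a]^{-1}$ at $p$. As in Lemma~\ref{lem-chain}, they have no sections. So $E_c=R^1\pi_*\cV$ is a vector bundle, of rank $\sum\lfloor a_j\rfloor$. Let $\C^*$ act on $\bP^1$ with tangent weight $z$ at $0$.

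\begin{proposition}\label{prop-P}
For $c\in\Lambda_+^\circ$ we have, with equivariant integrals,
\begin{equation}\label{Pc}
P_c(t,z):=\sS(t,z)I_c(t,z)=\sum_{n:\ [a]\in G^\circ}\frac{t^n}{n!}\Big(\int_{Q_n}\eu(E_c^\vee)\Big)\be_{[a]}.
\end{equation}
The map $y^c\mapsto P_c$ is an isomorphism $\cM^\circ\to\C[G^\circ][t,z]$.
\end{proposition}

\begin{proof}
We apply localization. On a fixed component, $n'$ of the light points sit at $0$ and the other $n''$ lie on a chain at $\infty$. The component is $\Mbar_{2|n''}$, and its normal bundle has Euler class $z^{|n'|}(-z-\psi_1)$. If $n''=0$, the component is a point and the second factor is absent.

Put $a'=c+v(n')$. Suppose that $a'_j\in\Z$ for some $j$. Then $n''\ne0$, and $L_j$ has no sections on either side of the node. The normalization sequence embeds the fibre of $L_j$ at the node in $E_c$. This fibre is a torsion line bundle of weight zero, so the contribution vanishes. The corresponding term of $I_c$ vanishes as well.

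Otherwise $E_c$ is the sum of the bundle $E$ of the chain and the spaces $H^1(\bP^1,L_j)$. The dual of $H^1(\bP^1,L_j)$ has the basis $x^{k-a'_j}\,dx/x$ with $1\le k\le\lfloor a_j'\rfloor$. The weights are $(a'_j-k)z$. Summing over the fixed components gives \eqref{Pc}.

The integral in \eqref{Pc} is a polynomial in $z$ and a multiple of $z^{\rk E_c-|n|}$. Hence the $\be_h$-component of $P_c$ is homogeneous of degree $|c|-|\theta(h)|$, and so is a polynomial in $t$ and $z$. Also $P_{\theta(g)}=\be_g$ at $t=0$. Thus the matrix of the $P_{\theta(g)}$, $g\in G^\circ$, is unitriangular when $G^\circ$ is ordered by age.
\end{proof}

\subsection{The mirror map}
We return to the pair $(W,G)$. The following inequality is known (cf.\ \cite{BI}), and we include a short proof.

\begin{lemma}\label{lem-degree}
We have $\deg\be_g\ge0$ for all $g\in G^\circ$.
\end{lemma}

\begin{proof}
Put $v=\theta(g)-q$. For a monomial $x^m$ of $W$, the number $m\cdot\theta(g)$ is a positive integer, so $m\cdot v\ge0$. For $\delta>0$ let $K_\delta=\{j\mid v_j\le-\delta\}$.

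If $\partial_kW$ is nonzero on $\C^{K_\delta}$, then $W$ has a monomial $x_kx^{m'}$ with $m'\ne0$ supported in $K_\delta$. This forces $v_k\ge\delta$. The critical point of $W$ is isolated, so there are at least $\#K_\delta$ such indices $k$. Hence
\[
\#\{k\mid v_k\ge\delta\}\ge\#\{j\mid v_j\le-\delta\}.
\]
Integrating over $\delta>0$ gives $|v|\ge0$.
\end{proof}

The series $I_q$ is narrow and homogeneous of degree zero. By Lemma~\ref{lem-degree}, its terms with $n\neq0$ contain only negative powers of $z$. Hence $I_q=\one+\tau(t)z^{-1}+O(z^{-2})$, where $\tau$ is a homogeneous polynomial of degree one. Therefore
\begin{equation}\label{euler}
\sE(\tau(t))=\sum_b(1-|b|)\,t_b\,\partial_b\tau .
\end{equation}
By the degree axiom, each correlation function is a polynomial in $t$ along $\tau(t)$. The series $S(\tau(t),z)$ converges for $z\ne0$, since \eqref{standard} has a regular singularity at $z=\infty$.

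We have $I_{q+b}=z\partial_bI_q=\partial_b\tau+O(z^{-1})$ and $\sS=1+O(z^{-1})$. Since the $P_c$ are polynomial in $z$, we obtain
\begin{equation}\label{Pq}
P_q=\one,\qquad P_{q+b}=\partial_b\tau .
\end{equation}

\subsection{Wall-crossing}

\begin{theorem}\label{thm-mirror}
For every admissible pair, in the decomposition \eqref{blocks},
\[
S(\tau(t),z)=\bigoplus_K{\rm id}_{\cH^K}\otimes\sS^K(t,z).
\]
In particular, $S(\tau(t),z)^{-1}\one=I_q(t,z)$.
\end{theorem}

\begin{proof}
For $r\ge2$ put
\[
\la\gamma_1\psi^{k_1},\dots,\gamma_r\psi^{k_r}\ra_r^t=\sum_n\frac{t^n}{n!}\int_{\Mbar_{r|n}}\Omega(\gamma_1,\dots,\gamma_r)\prod\psi_i^{k_i},
\]
where the unstable term is omitted. We claim that
\begin{equation}\label{wall}
\partial_b\la\cdots\ra^t_r=\la\cdots,\partial_b\tau\ra_{r+1}^t .
\end{equation}
The FJRW correlation functions at $\tau(t)$ satisfy the same equations. By Proposition~\ref{prop-class}, they have the same values at $t=0$. So the claim implies that the two families agree, by induction on the order in $t$. The case $r=2$ and Lemma~\ref{lem-chain} then give the formula for $S$. The last assertion follows from \eqref{Pq}.

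It remains to prove \eqref{wall}. The derivative $\partial_b$ inserts a distinguished light point $u_0$ of type $b$. Start with the universal curve $C$ over $\Mbar_{r|1}=\Mbar_{0,r+1}$, with last section $u_0$. Blow up $C\times\bP^1$ along $u_0\times\{0\}$. This gives a family over $\Mbar_{0,r+1}\times\bP^1$. Over $0$ its fibres have a rational tail, which carries $u_0$.

Now add $k$ light points one after another. At each step we replace the base by the total space of the family and take the diagonal as the new section. We insert a rational bridge wherever this section meets a node or a heavy point. The result is a family over a projective scheme $Y$, which is flat over $\bP^1$ with reduced fibres. The fibre of $Y$ over $1$ is $\Mbar_{r|k+1}$. The class $\Omega\prod\psi_i^{k_i}$ is defined on $Y$, so it has the same integral over the fibre at $0$.

The irreducible components of that fibre correspond to the choices of which new points lie on the tail. Let $n'$ count the points on the tail and $n''$ the others. The corresponding component is the birational image of a $Q_{n'}$-bundle over $\Mbar_{r+1|n''}$. Over this bundle the curve is $C'\cup C''$. Here $C'$ is pulled back from $\Mbar_{r+1|n''}$, and so are the classes $\psi_i$. On each fibre of the bundle, $C''$ is the universal curve of $Q_{n'}$.

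On $C''$, the form $dx/x$ identifies $\omega_{\log}$ with $\cO(-u_0)$. So \eqref{spin} becomes \eqref{caproot} with $c=q+b$. Put $a=q+b+v(n')$. By Lemma~\ref{lem-tail}, the class $\Omega$ on the bundle vanishes unless $[a]$ is narrow. In that case it equals $\Omega(\dots,\be_{[a]})\,\eu(E_{q+b}^\vee)$. By Lemma~\ref{lem-degree},
\[
\rk E_{q+b}=|b|+|v(n')|-\deg\be_{[a]}<1+|n'| .
\]
So the rank is at most $\dim Q_{n'}$. Hence the integral of $\eu(E_{q+b}^\vee)$ along the fibres is a number, and it equals the equivariant integral in \eqref{Pc}. Summing over the components gives $\partial_b\la\cdots\ra^t_r=\la\cdots,P_{q+b}\ra^t_{r+1}$. By \eqref{Pq}, this is \eqref{wall}.
\end{proof}

From now on we write the arguments for the narrow summand. By Theorem~\ref{thm-mirror}, they apply to every summand with $\cH^K\ne0$, after replacing $G$ and $\C^N$ by $G_K$ and $\C^K$.

\section{The quantum spectrum}\label{sec-spectrum}

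We first identify $\sE\star$ with multiplication by $F_t$. We then compare all critical points of $F_t$ with its real maximum.

\subsection{A Jacobian algebra}
For $t\in\C^\Rel$ let
\[
R_t=\C[\Lambda_+]\Big/\Big(y_j-\sum_bt_bb_jy^b\ \Big|\ 1\le j\le N\Big).
\]
Let $R_t^\circ$ be the ideal spanned by the $y^c$ with $c\in\Lambda_+^\circ$. By Lemma~\ref{lem-module}, these are the fibres of $\cM$ and $\cM^\circ$ at $(t,0)$. In $R_t$ we have
\begin{equation}\label{Fvalue}
F_t=\sum_b(1-|b|)\,t_by^b .
\end{equation}

\begin{proposition}\label{prop-jac}
The operator $\sE\star_{\tau(t)}$ preserves the summands of \eqref{blocks} and acts on their second factors. On $\nar$ it is conjugate to multiplication by $F_t$ on $R_t^\circ$.
\end{proposition}

\begin{proof}
We have $\partial_b\tau\star=-z(\partial_bS)S^{-1}$, so the first statement follows from Theorem~\ref{thm-mirror} and \eqref{euler}. Differentiating $P_c=\sS I_c$ gives
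\[
P_{c+b}=z\partial_bP_c+\partial_b\tau\star P_c .
\]
At $z=0$, the isomorphism of Proposition~\ref{prop-P} therefore identifies $\partial_b\tau\star$ with multiplication by $y^b$. Now compare \eqref{euler} with \eqref{Fvalue}.
\end{proof}

\subsection{The principal critical point}
Let $t$ lie in the positive cone. Let $K_t$ be the union of the supports of the $b$ with $t_b>0$. Since $|b|<1$, the function $F_t$ tends to $-\infty$ at infinity in $\R^N_{\ge0}$. Let $y_*$ be any point where it attains its maximum.

\begin{lemma}\label{lem-max}
\begin{enumerate}
\item We have $y_{*j}>0$ exactly for $j\in K_t$. The point $y_*$ is a nondegenerate critical point in these variables, and $T(t)>0$.
\item Every point $y$ of $\Spec R_t$ satisfies $|y_j|\le y_{*j}$ for all $j$, and $|F_t(y)|\le T(t)$.
\item Such a point has $F_t(y)=T(t)e^{\ii\phi}$ if and only if $y^b=e^{\ii\phi}y_*^b$ whenever $t_b>0$. In that case $y_j=e^{\ii\phi}y_{*j}$ for all $j$.
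\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $y_{*j}=0$ for $j\notin K_t$. Suppose that $y_{*j}=0$ and $t_bb_j>0$. Adding $\delta$ to every coordinate increases $F_t$ by at least $t_b\delta^{|b|}-N\delta$. This is positive for small $\delta$, a contradiction. So $y_*$ is a critical point in the variables of $K_t$, and $y_{*j}=\sum t_bb_jy_*^b$ for all $j$. Then \eqref{Fvalue} gives $T(t)>0$.

In logarithmic coordinates, the Hessian evaluated on $v\in\R^{K_t}$ is
\[
\sum_bt_by_*^b\Big((b\cdot v)^2-\sum_jb_jv_j^2\Big).
\]
It is negative definite, because $(b\cdot v)^2\le|b|\sum b_jv_j^2$.

(2) We have $y_j=0$ for $j\notin K_t$, and $|y^b|=\prod|y_j|^{b_j}$. Let $\rho$ be the maximum of $|y_j|/y_{*j}$ over $K_t$. If $\rho>1$, an index $j$ attaining it gives
\[
\rho\,y_{*j}=|y_j|\le\sum_bt_bb_j\rho^{|b|}y_*^b<\rho\,y_{*j},
\]
which is absurd. So $|y^b|\le y_*^b$, and \eqref{Fvalue} gives the bound on $F_t(y)$.

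(3) This is the equality case of the last estimate, combined with the relations of $R_t$.
\end{proof}

\begin{proposition}\label{prop-mult}
Every eigenvalue of $F_t$ on $R_t^\circ$ of modulus $T(t)$ is one of the $\lambda_\ell$. On the generalized eigenspace of $\lambda_\ell$, the operator is scalar. The dimension of this space is the number of cosets $C\in G/G(t)$ with $K(C)=\{1,\dots,N\}$. Each such coset meets $G^\circ$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-max}(3), these generalized eigenspaces do not change when we invert the $y_j$ with $j\in K_t$. Put
\[
\Lambda'=\Z^{K_t}+\sum_{t_b>0}\Z b,\qquad R'=\C[\Lambda']/(y_j\partial_{y_j}F_t\mid j\in K_t).
\]
For $j\notin K_t$, the relation of $R_t$ is $y_j=0$. So after localization the surviving monomials are the $y^c$ with $c\in\Lambda$ and $0\le c_j<1$ for $j\notin K_t$. Their $\Lambda'$-orbits correspond to the cosets $C\in G/G(t)$. Thus the localization of $R_t$ is a sum of free $R'$-modules of rank one, one for each $C$. The localization of $R_t^\circ$ consists of the summands with $c_j>0$ for all $j\notin K_t$. These are the summands with $K(C)=\{1,\dots,N\}$.

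By Lemma~\ref{lem-max}(3), $\Spec R'$ has at most one point with value $T(t)e^{\ii\phi}$. It has the form
\[
y^c=\chi([c])^{-1}e^{\ii\phi|c|}y_*^c,
\]
where $\chi$ is a character of $G(t)=\Lambda'/\Z^{K_t}$ satisfying \eqref{charcond}. Conversely, every such character gives a point. Characters extend from $G(t)$ to $G$, so the point exists exactly when $\phi$ is some $\phi_\ell$. It is reduced, since its logarithmic Hessian is $e^{\ii\phi}$ times the one at $y_*$. This proves the first three assertions.

Finally, $R^\circ_t$ is graded by $G/G(t)$ and has the basis $y^{\theta(g)}$, $g\in G^\circ$. A graded piece with nonzero localization is nonzero. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-spectrum}]
Consider the summand of \eqref{blocks} indexed by $K$. If all its variables $t_b$ vanish, then $\sE\star$ is zero on it. In any case, by Proposition~\ref{prop-jac} and Lemma~\ref{lem-max}(2), its eigenvalues are bounded in modulus by the maximum of $F_t$ on the face $\R_{\ge0}^K$. If $K\not\supset K_t$, this maximum is less than $T(t)$, by Lemma~\ref{lem-max}(1).

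If $K\supset K_t$, then $T(t)$, $\nu(t)$ and $G(t)$ are the same for $G_K$ as for $G$. By Proposition~\ref{prop-mult}, each coset with $K(C)=K$ contributes $\dim\cH^K$ to the multiplicity of each $\lambda_\ell$, with no nontrivial Jordan blocks. Summing over $K$ gives $m(t)$.
\end{proof}

\section{Asymptotic classes and Gamma structures}\label{sec-gamma}

We write the flat sections of the Gamma classes as contour integrals. We then move the contour through the point $y_*$.

\subsection{Counting small solutions}
Consider a system $z^2\partial_z\Pi=A(z)\Pi$ with $A$ polynomial. Along $\arg z=\phi$, the substitution $s=1/|z|$ turns it into
\[
d\Pi/ds=-\big(e^{-\ii\phi}A(0)+O(s^{-1})\big)\Pi .
\]
Perron's theorem on asymptotically constant systems \cite[Chapter IV]{Cop} gives the following.

\begin{lemma}\label{lem-ode}
Suppose that $\kappa\ne\re(e^{-\ii\phi}\lambda)$ for all eigenvalues $\lambda$ of $A(0)$. Consider the space of solutions that are $O(e^{-\kappa/|z|})$ along $\arg z=\phi$. Its dimension is the number of eigenvalues with $\re(e^{-\ii\phi}\lambda)>\kappa$, counted with multiplicity.
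\end{lemma}

In particular, this space is unchanged if we move $\kappa$ slightly or multiply the bound by a power of $|z|$.

\subsection{Hankel integrals}
Let $U=\Spec\C[\Lambda]$, a covering of $(\C^*)^N$ of degree $|G|$. A \emph{Hankel contour} is the union of two rays $\eta=\rho+\R_{\ge0}e^{\pm\ii\vartheta}$, oriented upwards, with $\rho>0$ and $\pi/2<\vartheta<\pi$. Let $\Xi_\chi^\phi$ be the image in $U$ of a product of $N$ Hankel contours under the map
\[
y^c=\chi([c])^{-1}e^{\ii\phi|c|}\eta^c,
\]
where $\eta^c$ is the principal branch. Write $dy/y=\bigwedge_j dy_j/y_j$.

\begin{proposition}\label{prop-hankel}
Let $t\in\C^\Rel$ and $\arg z=\phi$. For $c\in\Lambda_+$, with $a=c+v(n)$,
\begin{equation}\label{series}
\int_{\Xi_\chi^\phi}e^{-F_t/z}y^c\frac{dy}y=\sum_n\frac{t^n}{n!(-z)^{|n|}}\,\chi([a])^{-1}\prod_{j=1}^N\frac{2\pi\ii\,z^{a_j}}{\Gamma(1-a_j)} .
\end{equation}
For $c\in\Lambda_+^\circ$, this equals $\ii^Nz^{N/2}\big\la\Phi(\cA_\chi),P_c(t,-z)\big\ra$.
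\end{proposition}

\begin{proof}
On the cycle we have $y_j/z=\eta_j/|z|$. Expand $\exp(-\sum t_by^b/z)$ in powers of $t$. We may integrate term by term, because $|b|<1$ and $\re\eta_j$ decreases linearly along the rays. Hankel's formula
\[
\int e^{\eta/|z|}\eta^{a-1}d\eta=\frac{2\pi\ii\,|z|^{a}}{\Gamma(1-a)}
\]
then gives \eqref{series}.

By \eqref{standard}, $\la\Phi(\cA_\chi),P_c(t,-z)\ra=\la z^{-\Gr}\cA_\chi,I_c(t,-z)\ra$. Terms with some $a_j\in\Z$ vanish here and in \eqref{series}. For the other terms, the $j$-th coordinate contributes to the pairing the factor
\[
\frac{2\pi\,z^{\{a_j\}-1/2}}{\Gamma(1-\{a_j\})}\prod_{k=1}^{\lfloor a_j\rfloor}\big((k-a_j)z\big)=\frac{2\pi\,z^{a_j-1/2}}{\Gamma(1-a_j)} .
\]
The character contributes $\chi([a])^{-1}$. This proves the second statement.
\end{proof}

\subsection{The estimate on the positive cone}

\begin{proposition}\label{prop-estimate}
Let $t$ lie in the positive cone and let $\chi\in X_\ell$. Along $\arg z=\phi_\ell$, the integral \eqref{series} is $O(e^{-T(t)/|z|})$ as $z\to0$.
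\end{proposition}

\begin{proof}
By \eqref{charcond}, we have $F_t(y)/z=F_t(\eta)/|z|$ on the cycle. Each variable with $j\notin K_t$ separates and contributes a factor $O(|z|^{c_j})$. So we may assume that $K_t=\{1,\dots,N\}$.

By \eqref{series}, the integral does not depend on the choice of Hankel contours. Take $\eta_j=y_{*j}+s_je^{\pm\ii\vartheta}$, and let $\vartheta$ decrease to $\pi/2$. For $\vartheta$ near $\pi/2$, the bound $|\arg\eta^b|\le|b|\vartheta$ stays uniformly below $\pi/2$. Moreover $|\eta_j|\ge\frac12\max(y_{*j},s_j)$ and $\re\eta_j\le y_{*j}$. Every variable occurs in some $\eta^b$ with $t_b>0$. Hence there are $\delta,M>0$, independent of $\vartheta$, such that
\begin{equation}\label{growth}
\re F_t(\eta)\ge\delta\sum_js_j^\delta-M .
\end{equation}
By dominated convergence, we may integrate over the vertical lines $\re\eta_j=y_{*j}$.

On these lines, $\eta_j=y_{*j}e^{\ii\varphi_j}/\cos\varphi_j$ with $|\varphi_j|<\pi/2$. The function $\log\cos$ is concave and vanishes at $0$. Jensen's inequality with the weights $b_1,\dots,b_N,1-|b|$ gives
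\[
\re\eta^b=y_*^b\,\frac{\cos(\sum b_j\varphi_j)}{\prod(\cos\varphi_j)^{b_j}}\ge y_*^b .
\]
Therefore $\re F_t(\eta)\ge T(t)$. For $|z|\le1$ it follows that
\[
|e^{-F_t(\eta)/|z|}|\le e^{-T(t)/|z|}\,e^{T(t)-\re F_t(\eta)} .
\]
By \eqref{growth}, the last factor is integrable against $|\eta^c\,d\eta/\eta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gamma}]
The vectors $P_{\theta(g)}(t,-z)$, $g\in G^\circ$, form a basis of $\nar[z]$ over $\C[z]$. So Propositions~\ref{prop-hankel} and~\ref{prop-estimate} give
\[
e^{\lambda_\ell/z}\Phi(\cA_\chi)=O(|z|^{-N/2}).
\]
This proves (1).

The same argument applies to $G_K$ whenever $G(t)\subset G_K$. So the space displayed in (2) consists of strong asymptotic classes. The set $X_\ell$ is a coset of the character group of $G/G(t)$. Hence the span of the $\cA^K_\chi$ has one basis vector for each coset $C$ that meets $G^\circ_K$. By Proposition~\ref{prop-mult}, these are exactly the cosets with $K(C)=K$. So the displayed space has dimension $m(t)$.

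Now apply Lemma~\ref{lem-ode} with $\kappa$ slightly less than $T(t)$. By Theorem~\ref{thm-spectrum}, the space of strong asymptotic classes has dimension at most $m(t)$. The two spaces are therefore equal. The last assertion follows because $\#X_\ell=[G:G(t)]$.
\end{proof}

\section{Stokes phenomenon and Orlov's decomposition}\label{sec-stokes}

\subsection{Rationality of the Stokes filtration}
Fix $t\in\C^\Rel$ and $\phi\in\R$. The summand $K=\emptyset$ of \eqref{blocks} has constant flat sections, so we may assume $N\ge1$. The map $F_t:U\to\C$ is a locally trivial fibration outside a finite set $\Sigma\subset\C$ \cite{Ver}. Put
\[
f=\re(e^{-\ii\phi}F_t),\qquad L^\phi=H_N(U,\{f\gg0\};\Q).
\]
This is the rapid decay homology \cite{HR}. Its classes are represented by closed semialgebraic cycles $\Xi$ on which $f$ is proper and bounded below. The cycles $\Xi_\chi^\phi$ are of this kind. For $\arg z=\phi$, the integrals
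\[
\Pi(\Xi)=\Big(\int_\Xi e^{-F_t/z}y^{\theta(g)}\frac{dy}y\Big)_{g\in G}
\]
converge and depend only on the class of $\Xi$.

By integration by parts, the integrals of the monomials $y^c$ satisfy \eqref{relation} with $z$ replaced by $-z$. Expanding $F_ty^{\theta(g)}$ in the basis of Lemma~\ref{lem-module} therefore gives a system
\begin{equation}\label{system}
z^2\partial_z\Pi=A(z)\Pi
\end{equation}
of rank $|G|$, with $A$ polynomial.

\begin{lemma}\label{lem-basis}
The cycles $\Xi_\chi^\phi$ form a basis of $L^\phi$. The map $\Pi$ identifies $L^\phi\otimes\C$ with the solution space of \eqref{system}.
\end{lemma}

\begin{proof}
By \eqref{series}, as $z\to\infty$ the $g$-component of $\Pi(\Xi^\phi_\chi)$ is asymptotic to $\chi(g)^{-1}z^{|\theta(g)|}$ times a nonzero constant depending only on $g$. So these $|G|$ solutions are independent. It remains to show that $H_N(U,F_t^{-1}(\lambda))$ has rank $|G|$ for large $\lambda$.

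First let $t=0$. The pair is a covering of degree $|G|$ of $((\C^*)^N,\{\sum y_j=-\lambda\})$. By \cite{Hat}, the latter pair is homotopy equivalent to the real $N$-torus relative to its $(N-1)$-skeleton. So the rank is $|G|$.

For general $t$, put $\|y\|^2=\sum|y_j|^2$ and consider the vector field
\[
\zeta=-\|y\|^{-2}\sum\bar y_j\,y_j\partial_{y_j}.
\]
We have $\zeta F_0=1$ and $\zeta y^b=O(\|y\|^{|b|-1})$. So $\zeta F_{st}$ tends to $1$ as $\|y\|\to\infty$, uniformly for $s\in[0,1]$. Multiply the field $-(\partial_sF_{st}/\zeta F_{st})\,\zeta$ by a cutoff function of $\|y\|$, supported near infinity and equal to one far out. The result is bounded in logarithmic coordinates, so it is complete. Its flow carries $F_0^{-1}(\lambda)$ to $F_t^{-1}(\lambda)$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stokes}]
The decomposition into summands follows from Theorem~\ref{thm-mirror}, so we treat $\nar$. After moving $\kappa$ slightly, we may assume that the line $\re(e^{-\ii\phi}\lambda)=\kappa$ avoids $\Sigma$ and the eigenvalues of $A(0)$. Let ${\rm Sol}_\kappa^\phi$ be the space of solutions of \eqref{system} that are $O(e^{-\kappa/|z|})$ along $\arg z=\phi$.

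Put $U_\pm=\{\pm(f-\kappa)\ge0\}$ and $U_0=\{f=\kappa\}$. By excision,
\[
H_N(U,U_0)=H_N(U_+,U_0)\oplus H_N(U_-,U_0).
\]
The space $U_0$ retracts onto a fibre of $F_t$. Move this fibre to infinity along a path that avoids $\Sigma$ and stays in the half-plane $\re(e^{-\ii\phi}\lambda)\ge\kappa$. This identifies $H_N(U,U_0)$ with $L^\phi$. It identifies the first summand with a subspace $L^\phi_\kappa$ of classes represented inside $U_+$. In the same way, the second summand gives $L^{\phi+\pi}_{-\kappa}\subset L^{\phi+\pi}$. Bounding the integrands, we get
\[
\Pi(L_\kappa^\phi\otimes\C)\subset{\rm Sol}_\kappa^\phi,\qquad \Pi(L_{-\kappa}^{\phi+\pi}\otimes\C)\subset{\rm Sol}_{-\kappa}^{\phi+\pi}.
\]
The dimensions on the left add up to $|G|$ by Lemma~\ref{lem-basis}. Those on the right add up to $|G|$ by Lemma~\ref{lem-ode}. So both inclusions are equalities. Hence ${\rm Sol}^\phi_\kappa$ is spanned by integer combinations of the $\Pi(\Xi_\chi^\phi)$.

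By Lemma~\ref{lem-module}, the components with $g\in G^\circ$ satisfy a closed subsystem of \eqref{system}. By Proposition~\ref{prop-hankel}, and because the $\cA_\chi$ span $\nar$, the map
\[
\alpha\mapsto\big(\ii^Nz^{N/2}\la\Phi(\alpha),P_{\theta(g)}(t,-z)\ra\big)_{g\in G^\circ}
\]
identifies $\nar$ with the solutions of this subsystem. It matches $\cF_\kappa^\phi\cap\nar$ with the solutions that are $O(e^{-\kappa/|z|})$. Under this identification, forgetting the other components sends $\Pi(\Xi^\phi_\chi)$ to $\cA_\chi$.

The matrix $A$ is block triangular. Apply Lemma~\ref{lem-ode} to $A$ and to its two diagonal blocks. Counting dimensions shows that ${\rm Sol}_\kappa^\phi\to\cF^\phi_\kappa\cap\nar$ is surjective. This proves the first statement. An integer combination of the $\cA_\chi$ is the Gamma class of a direct sum of shifts of the objects $\st\otimes\chi$, which gives the second.
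\end{proof}

\subsection{The Shen--Zhang point}

\begin{proof}[Proof of Theorem~\ref{thm-orlov}]
We begin with the categories. As a representation of $G$, the cohomology of the endomorphism complex of $\st$ is an exterior algebra on $N$ generators \cite{Dyc}. Thus ${\rm Hom}^*(\st\otimes\chi,\st\otimes\chi')$ has a basis indexed by the subsets $K$ such that $\chi'(g)=\chi(g)\prod_{j\in K}g_j$ for all $g$. Let $\chi\in X_\ell$ and $\chi'\in X_{\ell'}$, with $0\le\ell'-\ell<\nu$. Evaluating at $J$ gives
\[
\ell'-\ell+\sum_{j\in K}w_j\equiv0\pmod d .
\]
The left side lies in $[0,d-1]$. So $\ell=\ell'$, $K=\emptyset$ and $\chi=\chi'$.

Hence the generators of any $\nu$ consecutive categories $\cE_\ell$ form an exceptional collection, and ${\rm Hom}^*(\cE_\ell,\cE_{\ell'})=0$ for $\ell<\ell'$ in that range. The indices used to define the $\cD^\phi_\kappa$ have $\phi_\ell\in(\phi-\frac{3\pi}2,\phi+\frac\pi2)$, so they lie in such a range. Therefore the $\cD_\kappa^\phi$ are admissible and form a decreasing chain.

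Next we find the spectrum. In $R_t$ we have $y_j=q_jy^q$. This gives
\[
F_t=\frac\nu d\,y^q,\qquad (y^q)^d=\prod_j q_j^{w_j}\,(y^q)^{d-\nu}.
\]
On the broad summands $\sE\star$ vanishes, because $q$ has full support. So by Theorem~\ref{thm-spectrum}, the nonzero eigenvalues are the $\lambda_\ell$. Each is semisimple and has multiplicity $|G|/d$.

Let $\kappa>0$. On the sector $|\arg z-\phi_\ell|<\pi/2$, the block diagonalization theorem \cite[Section 12]{Was} splits off from \eqref{standard} a system of rank $|G|/d$ with leading coefficient $\lambda_\ell\cdot{\rm id}$. On every ray of the sector, its solutions are bounded by $|e^{-\lambda_\ell/z}|$ times a power of $|z|$. By Theorem~\ref{thm-gamma}, they are spanned by the $\Phi(\cA_\chi)$ with $\chi\in X_\ell$. Hence $\cF_\kappa^\phi$ contains the Gamma classes of the generators of $\cD_\kappa^\phi$. These classes form a basis of $\hG({\rm HH}_*(\cD_\kappa^\phi))$. By Lemma~\ref{lem-ode}, their number is $\dim\cF^\phi_\kappa$. This proves the formula for $\kappa>0$.

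For the negative values, consider the pairing
\[
\big\la\Phi(\alpha)(e^{-\pi\ii}z),\Phi(\beta)(z)\big\ra=\la e^{\pi\ii\Gr}\alpha,\beta\ra .
\]
It is nondegenerate and constant in $z$. If $\alpha\in\cF_\kappa^{\phi-\pi}$ and $\beta\in\cF^\phi_{-\kappa}$, it tends to zero, since the bound on $\Phi(\alpha)$ holds with a slightly larger $\kappa$. By Lemma~\ref{lem-ode}, the two spaces have complementary dimensions. So $\cF^\phi_{-\kappa}$ is the annihilator of $\cF_\kappa^{\phi-\pi}$.

Let $h\in\cH$ have narrow components $h_g\be_g$. From \eqref{Achi} we compute
\[
\la e^{\pi\ii\Gr}\cA_\chi,\hG h\ra=(-2\pi)^N\sum_{g\in G^\circ}\frac{h_g}{\chi(g)\det g}
=(2\pi)^N\sum_{g\in G^\circ}\frac{\ch(\st\otimes\chi)_{g^{-1}}\,h_g}{\det(1-g)} .
\]
By \cite[Theorem 4.2.1]{PV12}, the last sum is $|G|$ times the canonical pairing of $\ch(\st\otimes\chi)$ with $h$. The Hochschild homology of the right orthogonal of an exceptional collection is the right orthogonal of its Chern characters for this pairing. Hence $\cF^\phi_{-\kappa}=\hG({\rm HH}_*(\cD^\phi_{-\kappa}))$.
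\end{proof}

\section{The analytic theory}\label{sec-analytic}

We use two known results. The virtual cycles of the analytic theory and of the Kiem--Li theory both satisfy the axioms of \cite[Theorem 4.1.8]{FJR}; for the second theory this is \cite[Theorem 4.7]{KL}. When all markings are narrow, the two cycles agree on the moduli of spin curves of every genus \cite[Theorem 1.2]{CLL}.

\begin{proposition}\label{prop-charpoly}
For every $t\in\C^\Rel$, the characteristic polynomial of $\sE\star_{\tau(t)}$ on $\cH$ is the same in the two theories.
\end{proposition}

\begin{proof}
It suffices to compare the traces of all powers. Let $\pi_g$ be the projection onto $\cH_g$. The trace of $(\sE\star)^k$ is the sum over $g_1,\dots,g_k$ of the traces of
\[
\pi_{g_1}(\sE\star)\,\pi_{g_2}(\sE\star)\cdots\pi_{g_k}(\sE\star).
\]
The sector $\cH_{g_1}$ has a single parity. So each of these traces equals the corresponding supertrace, up to a sign depending only on $g_1$.

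Both $\sE$ and $\tau(t)$ are narrow. Expanding in $\tau(t)$ writes each supertrace as a finite sum of contractions of genus zero invariants along a cycle with $k$ vertices. The tails of this graph are narrow, and its edges carry the prescribed monodromies $g_i$.

Now apply the axioms for degeneration, for disconnected graphs, and for composition. They express each contraction as the degree of the restriction of a genus one virtual cycle to the stratum of the decorated graph, times a constant depending only on that graph. All markings of the genus one cycle are narrow, so it is the same in both theories.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-analytic}]
Part (1) follows from Proposition~\ref{prop-charpoly} and Theorem~\ref{thm-spectrum}. The function $\la\Phi(\cA_\chi),\one\ra$ involves only narrow insertions, so Theorem~\ref{thm-gamma} gives (2).

Under the hypothesis of (3), the $G_W$-invariance axiom forces every invariant with exactly one broad insertion to vanish. Then $\Phi(\cA_\chi)$ is narrow in both theories, and so it is the same in both. Theorem~\ref{thm-gamma} again applies.

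Finally let $W=\sum x_j^{a_j}$. As observed in \cite{SZ}, a broad sector is spanned by forms $\bigwedge x_j^{k_j}dx_j$ with $0\le k_j\le a_j-2$. The group $G_W$ acts on each of them by a nontrivial character. So the hypothesis holds.
\end{proof}

\end{document}
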